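# Sharp Caffarelli–Kohn–Nirenberg inequalities on Cartan–Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Caffarelli–Kohn–Nirenberg inequality $\|\rho^{-b}u\|_q\le C\|\rho^{-a}\nabla u\|_p$, where $\rho$ is the distance to a point, holds with the sharp Euclidean constant on every Cartan–Hadamard manifold of dimension $n\ge3$ whenever $a\ge0$. For $a<0$ we prove it up to a threshold that lies within a factor $1-O(1/n)$ of the Felli–Schneider threshold. Extremals exist only on Euclidean space. These results follow from a sharp isoperimetric inequality with two power weights, whose unweighted case is the Cartan–Hadamard conjecture. We also show that, in every dimension, the Euclidean constant can fail for Caffarelli–Kohn–Nirenberg inequalities with three weights.

## 1. Introduction

Let $(M^n,g)$ be a Cartan–Hadamard manifold: complete, simply connected and of nonpositive sectional curvature. Fix $o\in M$ and write
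$$\rho=d(o,\cdot),\qquad B_r=\{\rho<r\},\qquad M^\times=M\setminus\{o\},\qquad m=n-1,\qquad \omega=|\mathbb S^{m}|.$$

The Caffarelli–Kohn–Nirenberg (CKN) inequality [CKN] is
$$\Big(\int_M |u|^q\rho^{-bq}\Big)^{1/q}\le C\Big(\int_M|\nabla u|^p\rho^{-ap}\Big)^{1/p}. \tag{1}$$
Here $a<(n-p)/p$ and $a\le b<a+1$, and
$$N=\frac{n}{1+a-b}\ge n,\qquad 1<p<N,\qquad q=\frac{Np}{N-p},\qquad \alpha=\frac{n-p-ap}{N-p}>0 .$$
By Bliss's theorem [Bl, Ta], the best constant for radial functions on $\mathbb R^n$ is
$$C^\star=\alpha^{\frac1N-1}N^{-\frac1p}\Big(\frac{p-1}{N-p}\Big)^{\frac1{p'}}\Big[\frac{\omega}{p'}\,\mathrm B\Big(\frac Np,\frac N{p'}\Big)\Big]^{-\frac1N},\qquad p'=\frac p{p-1}.$$
The radial extremals are the multiples and dilates of $u_\star=(1+|x|^{\alpha p'})^{1-N/p}$.

### Previous results

On $\mathbb R^n$, with $p<n$, the constant $C^\star$ is valid for all functions exactly in the Felli–Schneider range
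$$\alpha^2\le\frac{n-1}{N-1}. \tag{FS}$$
Classical cases are due to Aubin, Talenti, Lieb and Chou–Chu [Au, Ta, Li, ChC]. Necessity of (FS) was proved in [FS, CaM]. Sufficiency is due to Dolbeault, Esteban and Loss [DEL] for $p=2$, and to Fan, Li and Zhang [FLZ] for general $p$, following [ABCMP].

On Cartan–Hadamard manifolds, two kinds of sharp result are known.

* The first kind needs only the radial derivative and follows by integration along rays. It includes the Hardy endpoint $b=a+1$ (see [Ng2]), Kristály's uncertainty principles [Kr], and Nguyen's family of three-weight CKN inequalities [Ng].
* The second is the unweighted case $a=b=0$, which follows from the Cartan–Hadamard isoperimetric conjecture. That conjecture was proved for $n=3,4$ in [Kl, Cr], for $3\le n\le9$ in [CGW], and in all dimensions by OpenAI [OA]; see also [ADNR].

To my knowledge, the sharp constant in (1) was not known on general Cartan–Hadamard manifolds for any $(a,b)\ne(0,0)$ with $b<a+1$. Schwarz symmetrization does not give it, even for the Hardy–Sobolev inequality $a=0$. A geodesic ball has smaller radius than the Euclidean ball of the same volume, so the weighted term can move in the wrong direction (cf. [KKPZ]).

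### New results

Call $(N,\alpha)$ **admissible** if $N\ge n\ge3$, $\alpha>0$, and
$$\alpha\le\frac{n-1}{N-1},\qquad\text{or}\qquad n\ge4\ \text{ and }\ \alpha^2\le\frac{n-3}{N-3}. \tag{A}$$
Every $a\ge0$ is admissible, since then $\alpha\le\frac{n-p}{N-p}\le\frac{n-1}{N-1}$. An admissible pair has $\alpha\le1$, with $\alpha=1$ only in the unweighted case.

Put $k=\alpha(N-1)-m$ and $l=\alpha N-n$, and define
$$P(\Omega)=\int_{\partial^*\Omega\cap M^\times}\rho^k\,d\mathcal H^m,\qquad V(\Omega)=\alpha N\int_\Omega\rho^l .$$
We set $P(\Omega)=\infty$ unless $\Omega$ has locally finite perimeter in $M^\times$. A centered Euclidean ball of radius $r$ has $P=\omega r^{\alpha(N-1)}$ and $V=\omega r^{\alpha N}$.

**Theorem 1.** *Let $(N,\alpha)$ be admissible. Every measurable $\Omega\subset M$ with $V(\Omega)<\infty$ satisfies*
$$P(\Omega)\ge\omega^{1/N}V(\Omega)^{1-1/N}. \tag{2}$$
*If $\alpha\ne1$ and $V(\Omega)>0$, equality holds if and only if $\Omega$ is, up to a null set, a ball $B_r$ on which $g$ is flat.*

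Let $\mathcal D$ be the set of $u\in W^{1,p}_{\rm loc}(M^\times)$ such that $\rho^{-a}\nabla u\in L^p$ and $V(\{|u|>t\})<\infty$ for all $t>0$. It contains $C_c^\infty(M)$.

**Theorem 2.** *Let $(N,\alpha)$ be admissible; in particular, let $n\ge3$ and $a\ge 0$. Then (1) holds on $\mathcal D$ with $C=C^\star$, and this constant is optimal on every $M$. If $(a,b)\neq(0,0)$ and equality holds for some $u\ne0$, then $(M,o)$ is isometric to $(\mathbb R^n,0)$ and $u$ is a multiple of a dilate of $u_\star$.*

Condition (A) does not exhaust (FS). For $n\ge4$, the ratio of the two thresholds for $\alpha^2$ is at least $1-\frac2{n-1}$. In the remaining window we determine the constant up to a factor $1+O(n^{-2})$.

**Theorem 3.** *Let $n\ge6$ and assume only (FS). Put $\Lambda=\exp\frac{n-1}{N(n-5)^2}$. Then (2) holds with $\Lambda P$ in place of $P$, and the best constant in (1) lies in $[C^\star,\Lambda C^\star]$.*

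In view of [Ng], [OA] and Theorem 2, one might expect every CKN inequality to keep its Euclidean constant in nonpositive curvature. This is false.

**Theorem 4.** *Let $n\ge2$, $0<2\delta<\kappa<1$ and $w=\rho^{\kappa+2-n}$. Consider the CKN inequality*
$$\int w\rho^{-2-\delta}u^2\le C\Big(\int w|\nabla u|^2\Big)^{1/2}\Big(\int w\rho^{-2-2\delta}u^2\Big)^{1/2},\qquad u\in C_c^\infty, \tag{3}$$
*whose weights are all locally integrable. On some rotationally symmetric Cartan–Hadamard $n$-manifold, its best constant is strictly larger than on $\mathbb R^n$.*

Inequality (3) belongs to the family of [Ng], in a range where no sharpness is claimed there. I do not know whether Theorems 1 and 2 hold in all of (FS), and I do not treat them for $n=2$.

### Method

As in [Kl, OA], we bound from below the area of the boundary of a minimizer. With weights, its mean curvature is not constant, depends on the unknown normal, and may be unbounded near $o$. The main new step is the pointwise identity (10). It matches the Sobolev energy of one particular power of $\rho$ with a Minkowski-type inequality, leaving two squares with explicit coefficients. Their signs are governed by (FS) and by the second condition in (A).

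## 2. Hypersurfaces in Cartan–Hadamard manifolds

We use the standard comparison facts. For $y\in M$ and $d=d(y,\cdot)$, we have $\nabla^2(d^2/2)\ge g$, and $\exp_y^{-1}$ is $1$-Lipschitz. In polar coordinates $g=dr^2+r^2g_r$, where $g_r$ is nondecreasing in $r$ and $g_0$ is the round metric.

Let $\Sigma$ be a smooth embedded hypersurface with unit normal $\nu$ and mean curvature $H=\operatorname{div}_\Sigma\nu$. Compactly supported Lipschitz vector fields $X$ along $\Sigma$ satisfy
$$\int_\Sigma\operatorname{div}_\Sigma X=\int_\Sigma H\langle X,\nu\rangle. \tag{4}$$
For $t>0$, put $f=2t/(t^2+d^2)$ and $\xi=\nabla\log(t^2+d^2)$. Since $f^2+|\xi|^2=4/(t^2+d^2)$,
$$\operatorname{div}_\Sigma\xi\ge\frac{2m}{t^2+d^2}-|\xi^\top|^2=\frac m2f^2+\frac{m-2}2|\xi^\top|^2+\frac m2|\xi^\perp|^2. \tag{5}$$

**Lemma 5** ([OA, Theorem 3.1]; see [CM] for space forms). *Let $m\ge3$ and $2^*=2m/(m-2)$. Every compactly supported Lipschitz function $u$ on $\Sigma$ satisfies*
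$$\int_\Sigma\Big(\frac{4m}{m-2}|\nabla_\Sigma u|^2+H^2u^2\Big)\ge m^2\omega^{2/m}\|u\|_{2^*}^2. \tag{6}$$

For completeness we include a condensed version of the balancing argument of [OA].

*Proof.* Fix a compact smooth domain $\mathcal O\subset\Sigma$ and $\varepsilon>0$. Let $Y$ be the infimum of the left side, with $H^2+\varepsilon$ in place of $H^2$, over $u\in H_0^1(\mathcal O)$ with $\|u\|_{2^*}=1$. It suffices to rule out $Y<m^2\omega^{2/m}$.

The number $m^2\omega^{2/m}$ is the Euclidean Sobolev threshold, so below it a minimizer $u$ exists by the Aubin–Brezis–Lieb argument [BL]. The first and second variations give
$$m\int u^2|\nabla_\Sigma\phi|^2\ge Y\int|u|^{2^*}\phi^2\qquad\text{for smooth }\phi\text{ with }\int|u|^{2^*}\phi=0 .$$

The measure $|u|^{2^*}d\mathcal H^m$ has compact support and no atoms. Hence $(y,t)\mapsto-\int|u|^{2^*}\log f$ tends to $+\infty$ as $(y,t)$ leaves compact subsets of $M\times(0,\infty)$. At a minimum point, the sphere-valued map
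$$\Phi=\frac{(2t\exp_y^{-1},\ t^2-d^2)}{t^2+d^2}$$
satisfies $\int|u|^{2^*}\Phi=0$. It also satisfies $|\nabla_\Sigma\Phi|^2\le mf^2$. Summing over its components gives $Y\le m^2\int u^2f^2$.

On the other hand, apply (4) to $u^2\xi$, use (5), and complete the squares in $\xi^\top$ and $\xi^\perp$. This gives $m^2\int u^2f^2\le Y-\varepsilon\int u^2$, a contradiction. ∎

Call a nonempty bounded oriented hypersurface $\Sigma\subset M^\times$ **almost closed** if $\int_\Sigma\rho^k<\infty$ and the following holds. For each compact $C\subset M^\times$ there are Lipschitz functions $0\le\zeta_j\le1$ such that $\Sigma\cap C\cap\operatorname{supp}\zeta_j$ is compact, $\zeta_j\to1$ on $\Sigma$, and $\int_{\Sigma\cap C}|\nabla_\Sigma\zeta_j|^2\to0$.

Suppose also that $H$ is bounded away from $o$. Multiplying by $\zeta_j$ and passing to the limit then extends (4) and (6) to all locally Lipschitz fields and functions on $M$ that vanish near $o$.

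## 3. The weighted area bound

Write
$$K=\alpha(N-1)=m+k,\qquad\sigma=\rho^\alpha,\qquad c=\langle\nabla\rho,\nu\rangle,\qquad s=|\nabla_\Sigma\rho|=\sqrt{1-c^2}.$$
Let $\eta_\varepsilon(\rho)$ equal $0$ for $\rho\le\varepsilon$, equal $1$ for $\rho\ge2\varepsilon$, and be linear in between. Consider the condition
$$0<\alpha\le1,\qquad\alpha^2(N-3)\le n-3. \tag{B}$$
For $n=3$ it forces $N=3$.

**Proposition 6.** *Let $N\ge n\ge3$, and let $\Sigma$ be almost closed with*
$$\rho H+kc=K\tau,\qquad|\tau|\le\sigma. \tag{7}$$
*Put $P=\int_\Sigma\rho^k$.*

1. *Under (B), $P\ge\omega$. If $P=\omega$ and $\alpha<1$, then $\tau=c$ on $\Sigma$.*
2. *If $n\ge6$ and (FS) holds, then $P\ge\omega\Lambda^{-N}$.*

*Proof.* Let $d\mu=\rho^k\sigma^{-2}d\mathcal H^m$ on $\Sigma$, so that $\int\sigma^2d\mu=P$.

**Step 1: a Minkowski inequality.** Let $F=F(\rho)\ge0$ vanish near $0$. Applying (4) to $F\rho\nabla\rho$ gives
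$$\int_\Sigma(mF+\rho F's^2)\le\int_\Sigma F\rho Hc .$$
Take $F=\eta_\varepsilon\rho^{k-2\alpha}$ and use (7). With
$$Z=K(1-\tau c)-2\alpha s^2,$$
the result is
$$\int\eta_\varepsilon Z\,d\mu+\int\rho\eta_\varepsilon's^2\,d\mu\le0 .$$
Now
$$Z=\alpha(N-3)+2\alpha c^2-K\tau c\ \ge\ \alpha(N-3+c^2)-\frac{K^2}{4\alpha}\sigma^2 .$$
Since $\sigma^2\in L^1(\mu)$ and $\eta'_\varepsilon\ge0$, Fatou's lemma gives
$$Z\in L^1(\mu),\qquad\int Z\,d\mu\le0, \tag{8}$$
and also
$$\int(N-3+c^2)\,d\mu<\infty,\qquad\sup_\varepsilon\int\rho\eta_\varepsilon's^2\,d\mu<\infty. \tag{9}$$
In particular, $\mu$ is finite if $n\ge4$. No regularity of $\Sigma$ at $o$ has been assumed.

**Step 2: the identity.** Put
$$\beta=k+2-2\alpha=\alpha(N-3)-(m-2).$$
Let $\Gamma=m\beta^2/(m-2)$ if $n\ge4$. If $n=N=3$, then $\beta=0$ and we let $\Gamma=0$. Define
$$D=m(N-1)-K^2,\qquad G=D+k^2-4m(1-\alpha)-\Gamma .$$
Then
$$(K\tau-kc)^2+\Gamma s^2=m^2+m(N-1)(\tau^2-1)+\frac{2m(1-\alpha)}{\alpha}Z-D(\tau-c)^2-Gs^2. \tag{10}$$
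Indeed, both sides are linear combinations of $\tau^2,\tau c,c^2,1$. On both sides the first three coefficients are $K^2$, $-2Kk$ and $k^2-\Gamma$. Both sides equal $m^2$ at $\tau=c=1$.

We have $D=(N-1)\big(m-\alpha^2(N-1)\big)$, so $D\ge0$ is exactly (FS). Under (B),
$$\alpha^2(N-1)\le n-3+2\alpha^2\le m .$$
Thus (B) gives $D\ge0$, and $D>0$ if $\alpha<1$.

Substituting $K=\beta+m-2+2\alpha$ gives $G=m(N-n-2\beta)-\Gamma$. Hence $G=0$ if $n=N=3$, and
$$G=m(N-3)\Big(1-\frac{\alpha^2(N-3)}{n-3}\Big)\qquad\text{if }n\ge4. \tag{11}$$
So (B) also gives $G\ge0$.

Set
$$E=\int\big[(K\tau-kc)^2+\Gamma s^2\big]d\mu,\qquad\theta=\frac{N-n}{m},\qquad T=\frac{\mu(\Sigma)}P .$$
When $n=N=3$, we have $\theta=0$ and the terms $m^2-m(N-1)$ in (10) cancel; in that case put $T=1$ instead. Integrating (10), and using (8), $\alpha\le1$ and $\tau^2\le\sigma^2$, gives
$$E\le m^2P\big(1+\theta(1-T)\big)-D\int(\tau-c)^2d\mu-\int Gs^2d\mu. \tag{12}$$

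**Step 3: a lower bound.** We claim that
$$E\ge m^2\omega^{2/m}P^{1-2/m}T^{-\theta}. \tag{13}$$

Let $n\ge4$ and $u=\rho^{\beta/2}$. Then $u^2\rho^{-2}d\mathcal H^m=d\mu$, so by (7) the left side of (6) equals $E$. Moreover
$$\int_\Sigma u^2|\nabla_\Sigma\eta_\varepsilon|^2\le4\mu(\{\rho\le2\varepsilon\})\to0 .$$
Applying (6) to $\eta_\varepsilon u$ therefore gives $E\ge m^2\omega^{2/m}\|u\|_{2^*}^2$. A comparison of exponents shows that
$$u^{2^*}=\rho^k(\sigma^{-2})^{-m\theta/(m-2)} .$$
The mean of $\sigma^{-2}$ for the probability measure $P^{-1}\rho^kd\mathcal H^m$ is $T$. Jensen's inequality gives $\int u^{2^*}\ge PT^{-m\theta/(m-2)}$, which proves (13).

Let $n=N=3$. Then $d\mu=\rho^{-2}d\mathcal H^2$ and $E=\int H^2$. The claim is Willmore's inequality, which we prove by the usual monotonicity argument (cf. [Si]). Since $k\le0$, the surface $\Sigma$ has finite area. By (9) and Cauchy–Schwarz,
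$$\int_\Sigma|\nabla_\Sigma\eta_\varepsilon|\le\Big(\int\rho\eta_\varepsilon's^2d\mu\Big)^{1/2}\big(2\mathcal H^2(\Sigma\cap B_{2\varepsilon})\big)^{1/2}\to0 .$$
Choose $y\in\Sigma$, apply (4) to $\eta_\varepsilon\xi$, use (5), and let $\varepsilon\to0$. This gives $\int_\Sigma f^2\le\frac14\int_\Sigma H^2$. Blowing up at the smooth point $y$ gives $\liminf_{t\to0}\int_\Sigma f^2\ge4\pi$. So $E\ge16\pi$, which is (13).

**Step 4: proof of part 1.** By convexity, $1+\theta(1-T)\le T^{-\theta}$. Since $G\ge0$, (12) and (13) give
$$D\int(\tau-c)^2d\mu\le m^2T^{-\theta}P^{1-2/m}\big(P^{2/m}-\omega^{2/m}\big).$$
Both assertions follow from the sign of $D$.

**Step 5: proof of part 2.** We can write
$$\frac{2Z}\alpha=(N-1)\big((\tau-c)^2+1-\tau^2\big)+(N-5)s^2 .$$
So (8) gives $(N-5)\int s^2d\mu\le(N-1)P(1-T)$. In particular, $x:=\theta(1-T)\ge0$. By (11) and (FS),
$$-G\le\frac{2m(N-3)(N-n)}{(N-1)(n-3)} .$$
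Put $\epsilon=2/(n-5)$. Since $\frac{N-3}{N-5}\le\frac{n-3}{n-5}$, these bounds give $-\int Gs^2d\mu\le m^2P\epsilon x$. Now (12), (13), $D\ge0$ and $T^\theta\le e^{-x}$ yield
$$(\omega/P)^{2/m}\le e^{-x}\big(1+(1+\epsilon)x\big)\le(1+\epsilon)e^{-\epsilon/(1+\epsilon)}\le e^{\epsilon^2/2}.$$
Thus $P\ge\omega e^{-m/(n-5)^2}=\omega\Lambda^{-N}$. ∎

## 4. Proof of Theorem 1

We first record two elementary facts. Let $\Omega$ be bounded with $P(\Omega)<\infty$. Let $F\ge0$ be locally Lipschitz on $(0,\infty)$, with $F+\rho|F'|=O(\rho^k)$ near $0$. Apply the Gauss–Green formula to $\eta_\varepsilon F\nabla\rho$, use $\Delta\rho\ge m/\rho$ and $\eta_\varepsilon'\ge0$, and let $\varepsilon\to0$. This gives
$$\int_\Omega\rho^{-m}(\rho^mF)'\le\int_{\partial^*\Omega}Fc. \tag{14}$$

For any $\Omega$ with $P(\Omega)<\infty$, put $\varphi(r)=r^k\mathcal H^m(\Omega\cap\partial B_r)$. For almost every $r$,
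$$P(\Omega\cap B_r)=P(\Omega;B_r)+\varphi(r),\qquad P(\Omega\setminus B_r)=P(\Omega;M\setminus B_r)+\varphi(r). \tag{15}$$
If $\Omega$ is bounded, then (14) for $\Omega\setminus B_r$ and $F=\rho^k$ gives $\varphi(r)\le P(\Omega;M\setminus B_r)$. Hence $P(\Omega\cap B_r)\le P(\Omega)$.

**Step 1: bounded sets, under (B).** Suppose a bounded set $\Omega_0$ satisfies $P(\Omega_0)<\lambda^{1/N}V(\Omega_0)^{1-1/N}$ for some $0<\lambda<\omega$. Choose $R$ and $\chi\in C_c^\infty(B_R)$ with $0\le\chi\le1$ and $\chi=1$ on $\Omega_0$. Over bounded sets, minimize
$$\mathcal F(\Omega)=P(\Omega)-\lambda^{1/N}V_\chi(\Omega)^{1-1/N},\qquad V_\chi(\Omega)=\alpha N\int_\Omega\chi\rho^l .$$

The infimum is finite and negative. By the truncation property, we may take a minimizing sequence inside $B_{R+1}$. By $BV$ compactness on compact subsets of $M^\times$, a subsequence converges almost everywhere. Along it $P$ is lower semicontinuous, and $V_\chi$ converges because $l>-n$.

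So a minimizer $\Omega$ among all bounded sets exists, and $V_\chi(\Omega)>0$. Replacing $g$ by $t^2g$ multiplies both terms of $\mathcal F$ by $t^K$. We may therefore assume $V_\chi(\Omega)=\lambda$, and then $P(\Omega)<\lambda$.

The functional $P$ is the perimeter of the smooth metric $\rho^{2k/m}g$ on $M^\times$. Since $V_\chi(\Omega)>0$, the set $\Omega$ locally minimizes it up to an error bounded by a constant times the volume of the symmetric difference. Standard regularity theory ([Ma, Part III], [Mo]) gives the following.

* The set $\Sigma=\partial^*\Omega\cap M^\times$ is an embedded hypersurface with Hölder continuous normal.
* The singular set $S=(\overline\Sigma\setminus\Sigma)\cap M^\times$ is closed in $M^\times$. It is empty for $n\le7$ and has Hausdorff dimension at most $n-8$ otherwise.
* Locally uniformly in $M^\times$, we have $\mathcal H^m(\Sigma\cap B(x,r))=O(r^m)$.

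The Euler–Lagrange equation is $\rho^k(H+kc/\rho)=K\chi\rho^l$, so $\Sigma$ is smooth. Since $l-k+1=\alpha$, this equation is (7) with $\tau=\chi\sigma$.

The hypersurface $\Sigma$ is nonempty, because $\Omega$ is bounded and has positive measure. It is also almost closed. Given a compact $C\subset M^\times$, cover $S\cap C$ by finitely many balls $B(x_i,r_i)$ centered on it, with $r_i<1/j$ and $\sum r_i^{m-2}<1/j$. Let $\zeta_j$ be the minimum of the linear cutoffs that vanish on $B(x_i,r_i)$ and equal $1$ outside $B(x_i,2r_i)$. Then $\int_\Sigma|\nabla_\Sigma\zeta_j|^2=O(1/j)$.

Proposition 6 now gives $P(\Omega)\ge\omega>\lambda$, a contradiction.

**Step 2: bounded sets, for the other admissible pairs.** It remains to treat $N>n$ and $\alpha\le m/(N-1)$, that is, $K\le m$. The pair $(n,K/m)$ satisfies (B) and has the same perimeter $P$. Let $V_0$ be its volume functional. Rescale so that $P(\Omega)=\omega$. Then Step 1 gives $V_0(\Omega)\le\omega$.

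Put $y=\rho^K$, $\gamma=1/(N-1)$, $\gamma_0=1/m$ and $A=\gamma/\gamma_0\in(0,1)$. Define
$$h(y)=\frac{(y^\gamma-Ay^{\gamma_0})_+}{1-A}.$$
Then $0\le h\le1$, and $h=1$ only at $y=1$. With primes denoting $d/d\rho$,
$$(y^{1+\gamma})'\le A\,(y^{1+\gamma_0})'+(1-A)(yh)'\qquad\text{a.e.}$$
This is an equality where $h>0$. Elsewhere it follows from $y^\gamma\le Ay^{\gamma_0}$ and $\gamma<\gamma_0$.

Multiply by $\rho^{-m}$, integrate over $\Omega$, and apply (14) with $F=\rho^kh$. We obtain
$$V(\Omega)\le AV_0(\Omega)+(1-A)\int_{\partial^*\Omega}\rho^kh\le\omega. \tag{16}$$
This is (2).

**Step 3: unbounded sets.** We may assume $P(\Omega)<\infty$. Since $V(\Omega)=\alpha N\int_0^\infty r^{\alpha-1}\varphi(r)\,dr$ is finite, there are radii $r_j\to\infty$ satisfying (15) with $\varphi(r_j)\to0$. Apply (2) to $\Omega\cap B_{r_j}$ and let $j\to\infty$.

**Step 4: equality.** Suppose that equality holds, with $V=V(\Omega)>0$ and $\alpha<1$. Put $v(r)=V(\Omega\setminus B_r)$. By (15) and (2), for almost every large $r$,
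$$2\varphi(r)\ge\omega^{1/N}\Big(v^{1-1/N}+(V-v)^{1-1/N}-V^{1-1/N}\Big)\ge\tfrac12\omega^{1/N}v^{1-1/N}.$$
Since $v'=-\alpha Nr^{\alpha-1}\varphi$, we get $(v^{1/N})'\le-\frac\alpha4\omega^{1/N}r^{\alpha-1}$ as long as $v>0$. So $v$ vanishes eventually, and $\Omega$ is bounded. Rescale so that $P(\Omega)=V(\Omega)=\omega$.

We claim that $\rho=1$ almost everywhere on $\partial^*\Omega$. In the setting of Step 2, this follows from equality in (16). Under (B), the set $\Omega$ minimizes $\mathcal F$ with $\lambda=\omega$ and $\chi\equiv1$. As in Step 1, Proposition 6 applies with $\tau=\sigma$, and it gives $\sigma=c$. Then (14) with $F=\rho^k\sigma$ gives
$$\omega=V(\Omega)\le\int_\Sigma\rho^kc^2\le P(\Omega)=\omega .$$
Hence $\sigma=c=1$, which proves the claim.

It follows that $\Omega=B_1$ up to a null set, and that $\mathcal H^m(\partial B_1)=\omega$. The polar metrics $g_r$ are nondecreasing, so $g_r=g_0$ for $r\le1$, and $B_1$ is flat. The converse is immediate. ∎

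Under the hypotheses of Theorem 3, repeat Steps 1 and 3 with $\lambda<\omega\Lambda^{-N}$ and part 2 of Proposition 6. This proves the isoperimetric assertion of Theorem 3.

## 5. Proof of Theorems 2 and 3

We use Talenti's rearrangement argument [Ta] with weights, as in [ABCMP, FLZ]. The exponents satisfy
$$l=-bq,\qquad k=-a+l/p' .$$
Let $u\in\mathcal D$. Replacing $u$ by $|u|$, assume $u\ge0$. Define
$$U(z)=\inf\{t>0:\ V(\{u>t\})\le\omega z^N\},\qquad u^*(x)=U(|x|^\alpha)\quad(x\in\mathbb R^n).$$
Then $U$ is nonincreasing and tends to $0$ at infinity. The functions $u$ and $u^*$ are equimeasurable for the weights $\rho^l$ and $|x|^l$.

Write $\Pi(t)=P(\{u>t\})$. For $0<z_1<z_2$, the set $L=\{U(z_2)<u<U(z_1)\}$ has $V(L)\le\omega(z_2^N-z_1^N)$. The coarea formula and Hölder's inequality give
$$\int_{U(z_2)}^{U(z_1)}\Pi(t)\,dt=\int_L|\nabla u|\rho^k\le\Big(\int_L|\nabla u|^p\rho^{-ap}\Big)^{1/p}\Big(\frac{\omega(z_2^N-z_1^N)}{\alpha N}\Big)^{1/p'}. \tag{17}$$
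By Theorem 1, the left side is at least $\omega z_1^{N-1}(U(z_1)-U(z_2))$. Disjoint intervals give disjoint sets $L$. Summing over such intervals and using Hölder's inequality shows that $U$ is locally absolutely continuous.

Divide (17) by $z_2-z_1$ and let $z_2\to z_1$. This bounds from below the derivative of the monotone function $z\mapsto\int_{\{u>U(z)\}}|\nabla u|^p\rho^{-ap}$. Integrating that bound gives
$$\int_M|\nabla u|^p\rho^{-ap}\ge\alpha^{p-1}\omega\int_{\{U'\ne0\}}\Big(\frac{\Pi(U(z))}{\omega z^{N-1}}\Big)^p|U'(z)|^pz^{N-1}dz. \tag{18}$$
Where $U'(z)\ne0$, we have $V(\{u>U(z)\})=\omega z^N$. By Theorem 1, the ratio in (18) is then at least $1$. We obtain the weighted Pólya–Szegő inequality
$$\int_M|\nabla u|^p\rho^{-ap}\ge\int_{\mathbb R^n}|\nabla u^*|^p|x|^{-ap}. \tag{19}$$

Bliss's inequality for $u^*$ now gives (1) with $C=C^\star$. Under the hypotheses of Theorem 3, the ratio in (18) is at least $\Lambda^{-1}$, and we get $C=\Lambda C^\star$.

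No constant below $C^\star$ is possible. For $\phi\in C_c^\infty(T_oM)$, the quotient in (1) of $\phi(\varepsilon^{-1}\exp_o^{-1}(\cdot))$ tends to the Euclidean quotient of $\phi$ as $\varepsilon\to0$.

Finally, suppose equality holds in Theorem 2 with $u\ne0$ and $\alpha\ne1$. Then $u^*$ is a Bliss extremal, so $U'<0$ everywhere. By (18), for almost every $z$ the set $\{|u|>U(z)\}$ attains equality in (2). It is therefore the flat ball $B_{z^{1/\alpha}}$. Letting $z\to\infty$ shows that $M$ is Euclidean, and $|u|=u^*$. Since $u^*$ is positive and continuous and $u\in W^{1,p}_{\rm loc}(M^\times)$, the sign of $u$ is constant. ∎

**Remark.** For admissible parameters, (19) transfers to $M$ every Euclidean inequality that bounds $\int|\nabla u|^p|x|^{-ap}$ from below in terms of the distribution of $|u|$ under $|x|^l dx$. In particular, the corresponding weighted Gagliardo–Nirenberg and logarithmic Sobolev inequalities hold on $M$ with their Euclidean best constants.

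## 6. Proof of Theorem 4

For $\lambda>0$, put
$$W_\lambda(r)=\lambda^2r^{-2-2\delta}-\lambda(\kappa+\delta)r^{-2-\delta},\qquad Q_\lambda(u)=\int w\big(|\nabla u|^2+W_\lambda(\rho)u^2\big).$$
Inequality (3) holds with $C=2/(\kappa+\delta)$ if and only if $Q_\lambda\ge0$ for all $\lambda>0$. The function $U_\lambda=r^{-\kappa}\exp(-\lambda r^{-\delta}/\delta)$ solves
$$(r^{\kappa+1}U_\lambda')'=r^{\kappa+1}W_\lambda U_\lambda. \tag{20}$$

On $\mathbb R^n$, integration by parts gives
$$Q_\lambda(u)=\int w\,|\nabla u-u\nabla\log U_\lambda|^2\ge0,$$
since the boundary term on $\partial B_r$ is $O(r^{\kappa-\delta})$ as $r\to0$. So (3) holds on $\mathbb R^n$ with $C=2/(\kappa+\delta)$. This is the sharp constant of Catrina and Costa [CC].

Choose a smooth convex function $\psi$ with $\psi(t)=t$ for $t\le1$ and $\psi(t)=2t-2$ for $t\ge3$. Since $\psi''\ge0$ and $\psi'\ge1$, the metric
$$g^{\varepsilon}=dr^2+\varepsilon^2\psi(r/\varepsilon)^2g_{\mathbb S^m}$$
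on $\mathbb R^n$ is Cartan–Hadamard. Put $J(t)=(\psi(t)/t)^m$. Both $J$ and $t^2J'$ are bounded, and $t^2J'(t)\to m2^m$ as $t\to\infty$.

Let $U=U_1$. It vanishes to infinite order at $0$ and decays like $r^{-\kappa}$. Cutting it off at radius $R$ changes the three integrals in (3) by $O(R^{-\kappa})$, so it is an allowed test function. By (20) and integration by parts, for the metric $g^\varepsilon$,
$$Q_1(U)=\omega\int_0^\infty(r^{\kappa+1}UU')'\,J(r/\varepsilon)\,dr=-\frac{\varepsilon\omega}2\int_0^\infty(U^2)'\,r^{\kappa-1}\Big(\frac r\varepsilon\Big)^2J'\Big(\frac r\varepsilon\Big)dr .$$
Dominated convergence and one more integration by parts give
$$\lim_{\varepsilon\to0}\frac{Q_1(U)}\varepsilon=m2^{m-1}\omega\,(\kappa-1)\int_0^\infty U^2r^{\kappa-2}dr<0 .$$
So for small $\varepsilon$, inequality (3) fails on $(\mathbb R^n,g^\varepsilon)$ with $C=2/(\kappa+\delta)$. ∎
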